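\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Dense Counterexamples to a Conjecture of Erd\H{o}s and Freud on Additive Representation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $A\subseteq\Nzero$, write $r_2(A,n)$ for the number of pairs $a\le a'$ in $A$ with sum $n$. Erd\H{o}s and Freud conjectured that if $A$ is infinite and $r_2(A,n)$ is bounded, then $r_2(A,n)=1$ for infinitely many $n$. We show that this fails even for sets that are nearly bases of order two. For every $k\ge2$ and $\eps>0$ there is a set $A$ with the following properties.
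\begin{itemize}
\item The function $r_2(A,n)$ is bounded, and $r_2(A,n)\ge k$ for every $n\in A+A$ with $n\ge 2k-2$.
\item Every large integer $n$ is a sum of three elements of $A$, one of which is at most $n^{\eps}$. In particular, $A$ has at least $x^{1/2-\eps}$ elements up to $x$ for all large $x$.
\end{itemize}
We prove the corresponding statement for sums of any number of terms.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Nzero=\{0,1,2,\ldots\}$. For $A\subseteq\Nzero$ and $h\ge2$, let $R_h(A,n)$ count the ordered solutions of
\[
a_1+\cdots+a_h=n,\qquad a_1,\ldots,a_h\in A,
\]
and let $r_2(A,n)$ count the solutions of
\[
a+a'=n,\qquad a,a'\in A,\quad a\le a'.
\]
Thus $r_2(A,n)=\lceil R_2(A,n)/2\rceil$. We call $n$ a \emph{unique sum} if $r_2(A,n)=1$, and we put $A(x)=|A\cap[0,x]|$.

A central question about these functions is what follows from their boundedness. Erd\H{o}s and Tur\'an~\cite{ErdosTuran} conjectured in 1941 that a bounded $r_2(A,n)$ must vanish infinitely often. This is still open, but there are sets that come close to violating it. Erd\H{o}s and R\'enyi~\cite{ErdosRenyi} obtained sets with bounded $r_2(A,n)$ and $A(x)\ge x^{1/2-\eps}$; see Vu~\cite{Vu} for more summands. Following Cilleruelo~\cite{Cilleruelo}, call $A$ an \emph{asymptotic basis of order $h+\eps$} if every large $n$ is a sum of $h+1$ elements of $A$, one of which is at most $n^\eps$. Pliego~\cite{Pliego} constructed asymptotic bases of order $2+\eps$ with bounded $r_2(A,n)$, and Pilatte~\cite{Pilatte} constructed an asymptotic basis of order $3$ with $r_2(A,n)\le1$.

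A second question is which values a representation function can avoid. If a set of $n$ of density zero is ignored, there is much freedom. S\'ark\"ozy and S\'os~\cite[Theorem 4.3]{SarkozySos} showed that $r_2(A,n)$ can then be confined to any given finite set of positive integers. Fang, Kiss, Niu and S\'andor~\cite{FKNS} prescribed the density of each value, and Kuang and Wang~\cite{KuangWang} made $R_2(A,n)$ stay within $1$ of a function tending to infinity. These theorems give no control on the exceptional set. When all $n$ are taken into account, Erd\H{o}s and Freud expected that a bounded representation function cannot avoid the value $1$.

\begin{conjecture}[Erd\H{o}s--Freud~\cite{ErdosFreud}; see {\cite[Section 4]{SarkozySos}}]\label{conj}
If $A$ is infinite and $r_2(A,n)$ is bounded, then $A$ has infinitely many unique sums.
\end{conjecture}

Sets with finitely many unique sums have mainly been studied with the aim of making them thin. Nicolas, Ruzsa and S\'ark\"ozy~\cite{NRS} gave an infinite one with $A(x)=O((\log x)^2)$. Balasubramanian and Prakash~\cite{BP} proved that $A(x)\gg(\log x/\log\log x)^2$ is necessary, and Nathanson~\cite{Nathanson} considered more summands. For the analogous problem in finite groups, see Bedert~\cite{Bedert} and Cao and Yuan~\cite{CaoYuan}.

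A thin set of this kind already contradicts Conjecture~\ref{conj} as stated. Let $A$ consist of the integers with at most two nonzero binary digits. Each $n\ge2$ in $A+A$ has at most four such digits, so $r_2(A,n)\ge2$, and $r_2(A,n)$ is bounded by Lemma~\ref{lem:fixed} below. We claim no novelty for this example. It says nothing about sets of polynomial growth, which are the ones relevant to the Erd\H{o}s--Tur\'an conjecture. Our main result is that the conjecture fails at every exponent below $1/2$, and that the value $1$ can be avoided together with any finite number of other positive values.

\begin{theorem}\label{thm:main}
Let $h\ge2$ and $K\ge1$ be integers, and let $0<\eps<1$. There exist an asymptotic basis $A\subseteq\Nzero$ of order $h+\eps$ and a constant $C$ such that, for every $n\ge K$,
\[
R_h(A,n)=0\qquad\text{or}\qquad K<R_h(A,n)\le C.
\]
In particular, $A(x)\gg x^{(1-\eps)/h}$.
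\end{theorem}

Taking $h=2$ and $K=2k-2$ gives the statement in the abstract. The range $n\ge2k-2$ is best possible, since a smaller $n$ has fewer than $k$ representations even in $\Nzero$. The exponent $1/h$ is best possible too, since a bounded $R_h(A,n)$ forces $A(x)=O(x^{1/h})$. Our constant $C$ depends on $\eps$, and the theorem does not decide the Erd\H{o}s--Tur\'an conjecture. Replacing the order $2+\eps$ by $2$ would disprove that conjecture.

The difficulty lies in the sums with one small summand. If $0\in A$ and $0+a$ is not a unique sum, then $a$ is a sum of two smaller elements of $A$. So a counterexample must be generated by repeated addition from finitely many elements. In a random set with $x^{1/2-\eps}$ elements up to $x$, almost no element is a sum of two others. We deduce Theorem~\ref{thm:main} from the next result, which shows that a set generated in this way can still have the properties of the Erd\H{o}s--R\'enyi sets.

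\begin{theorem}\label{thm:generated}
Let $s\ge2$ be an integer, and let $0<\eps<1$. There exists $B\subseteq\Nzero$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0\in B$, and $2b\in B$ for every $b\in B$;
\item every $b\in B$ with $b\ge2$ is a sum of two positive elements of $B$;
\item $B$ is an asymptotic basis of order $s+\eps$;
\item $R_s(B,n)$ is bounded.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

\noindent\textbf{Proof sketch of Theorem~\ref{thm:main}.}
We take $s=hm$ and let $A$ be the set of sums of $m$ elements of $B$. A sum of $s$ elements of $B$ can be grouped into $h$ elements of $A$ in many ways, unless nearly all its terms are equal. Equal positive terms can be merged by (a), and zeros can be used up by splitting a term by (b). The idea of removing unique sums by passing to a sumset of a set whose elements are midpoints appears in Bedert's work~\cite{Bedert} on finite groups.

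\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:generated}.}
We build $B$ in generations. A new element has the form
\[
X_v=X_u+X_{u'}+U_v,
\]
where $X_u$ and $X_{u'}$ are slightly older elements and $U_v$ is a uniformly random integer. Much older generations already form a basis for an initial interval. Hence $U_v$ is a sum of boundedly many old elements multiplied by powers of $2$. We add these to $X_u+X_{u'}$ one at a time, put all partial sums into $B$, and close $B$ under doubling. This gives (a) and (b), and the randomness of $U_v$ gives (c).

The partial sums carry little randomness of their own. To compensate, we use each pair $\{u,u'\}$ only once. Suppose that some integer has very many representations. As in Erd\H{o}s and Tetali~\cite{ErdosTetali}, we pass to a sunflower. Since the pairs are distinct, almost every petal depends on an older element that appears in no other petal, and we use the randomness of that element.

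It remains to deal with doubling, which lets the kernel of the sunflower contribute a different amount to each representation. We eliminate the kernel by linear algebra. This leaves linear relations between the petals whose coefficients are signed sums of boundedly many powers of $2$. Such a relation allows only polylogarithmically many values of the older element, and a union bound gives (d).

\medskip
\noindent\textbf{Notation.}
We write $hA$ for the set of sums of $h$ elements of $A$, with repetition allowed. Intervals are intervals of integers. The \emph{weight} of an integer is the least number of terms $\pm2^e$, $e\in\Nzero$, that add up to it. Weight is subadditive and submultiplicative.

\section{Proof of Theorem \ref{thm:main}}

In this section we assume Theorem~\ref{thm:generated}. The lower bound for the number of representations uses only (a) and (b).

\begin{lemma}\label{lem:many}
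Suppose that $B$ satisfies \textup{(a)} and \textup{(b)}. Let $m=2K$ and $A=mB$. Then $R_h(A,n)>K$ for every $n\in hA$ with $n\ge K$.
\end{lemma}

\begin{proof}
Let $s=hm$. It suffices to write $n$ as a sum of $s$ elements of $B$ so that the subsums with $m$ terms take at least $K+1$ values. Indeed, each such value $a$ satisfies $a\in A$ and $n-a\in(h-1)A$.

Choose a representation of $n$ by $s$ elements of $B$ with the least possible number $t$ of positive terms. These terms are distinct, because $b+b$ could be replaced by $2b+0$. Denote them by $b_1<\cdots<b_t$. If $t\ge m+K$, then the subsums $b_{i+1}+\cdots+b_{i+m}$, $0\le i\le K$, are distinct, and we are done.

Suppose that $t<m+K$. If $t<K$, then some term is at least $2$, since $n\ge K$. By (b), we may replace this term and one zero by two positive terms. We repeat this until there are $K$ positive terms. Since $s\ge m+2K$, in either case we have a representation with at least $K$ positive terms and at least $K$ zeros.

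Set aside $K$ positive terms $b_1',\ldots,b_K'$ and $K$ zeros, and let $c$ be the sum of $m-K$ of the other terms. For $0\le i\le K$, the number $c+b_1'+\cdots+b_i'$, padded with $K-i$ zeros, is a subsum with $m$ terms. These $K+1$ numbers are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=2K$ and $s=hm$. Take $B$ from Theorem~\ref{thm:generated}, and let $A=mB$. Every representation of $n$ by $h$ elements of $A$ arises by grouping a representation by $s$ elements of $B$. Hence $R_h(A,n)\le R_s(B,n)$, which is bounded. Lemma~\ref{lem:many} gives the lower bound.

Since $hA=sB$ and $B\subseteq A$, property (c) shows that $A$ is an asymptotic basis of order $h+\eps$. Counting the integers up to $x$ gives $A(x)^h(x^\eps+1)\ge x-O(1)$, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:generated}}

Fix $\alpha$ with $1/(s+\eps)<\alpha<1/s$. For $\theta>1$, let $p$ be the least integer with $\theta^{1-p}<\eps$. As $\theta\to1$, we have $p\to\infty$ and $\theta^{-p}\to\eps$. We may therefore fix a real number $\theta$ with $1<\theta<\sqrt2$ such that $p\ge3$ and
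\begin{equation}\label{eq:parameters}
\alpha+(s-1)\alpha\theta^{-2}+\alpha\theta^{-p}>1,
\qquad
\delta:=\tfrac12\bigl(\theta^{-2s}-s\alpha\bigr)>0.
\end{equation}
Let
\[
N_k=2^{\lfloor\theta^k\rfloor},\qquad M_k=\lceil N_k^\alpha\rceil,\qquad
r=2s+1,\qquad q=\lceil\theta^r\rceil+1,\qquad Q=q(s+1).
\]
For fixed $j$ we have $N_{k-j}=N_k^{\theta^{-j}+o(1)}$ as $k\to\infty$. Also, $\sum_kN_k^{-c}<\infty$ for every $c>0$. Choose $k_0\ge\max\{p,r\}$ such that, for all $k>k_0$,
\begin{equation}\label{eq:k0}
\binom{M_{k-2}}2\ge M_k,\qquad N_{k-r}^{\,q}\ge N_k,\qquad
(2s+4)N_{k-2}\le N_{k-1},\qquad 2N_{k-p}\le N_{k-1}^{\eps}.
\end{equation}

Let $V_0,V_1,\ldots$ be disjoint sets with $|V_k|=M_k$. The elements of $V_k$ are the \emph{vertices of generation $k$}, and they are \emph{active} if $k>k_0$. Assign to each active $v\in V_k$ two distinct \emph{parents} in $V_{k-2}$, so that no two vertices have the same pair of parents. This is possible by~\eqref{eq:k0}. For each active $v\in V_k$, let $U_v$ be uniformly distributed on $[0,N_k)$, with all the $U_v$ independent.

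We define integers $X_v$ and sets $Z_0\subseteq Z_1\subseteq\cdots$ of positive integers such that
\begin{equation}\label{eq:invariant}
[0,N_k)\subseteq(s+1)(Z_k\cup\{0\}),
\qquad
X_v\in Z_k\cap[1,2N_k]\quad(v\in V_k).
\end{equation}
For $k\le k_0$, let $Z_k=[1,N_k)$, and let $X_v=1$ for $v\in V_k$.

Now let $k>k_0$. For each $d\in[0,N_{k-r})$, take the lexicographically first representation
\[
d=a_0(d)+\cdots+a_s(d),\qquad a_j(d)\in Z_{k-r}\cup\{0\}.
\]
Let $v\in V_k$ have parents $u,u'$, and expand $U_v=\sum_{i<q}d_iN_{k-r}^{\,i}$ in base $N_{k-r}$. List the numbers $a_j(d_i)N_{k-r}^{\,i}$, in lexicographic order of $(i,j)$, as $w_{v,1},\ldots,w_{v,Q}$. Their sum is $U_v$. Define
\begin{equation}\label{eq:chain}
z_{v,l}=X_u+X_{u'}+w_{v,1}+\cdots+w_{v,l}\quad(0\le l\le Q),
\qquad X_v=z_{v,Q}.
\end{equation}
Then $X_v=X_u+X_{u'}+U_v$, and
\begin{equation}\label{eq:size}
1\le z_{v,l}\le4N_{k-2}+N_k\le2N_k.
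\end{equation}
Call $k$ \emph{good} if every integer in $[N_{k-1},N_k)$ is a sum of $s+1$ numbers $X_v$, of which one has generation $k$, one has generation $k-p$, and the others have generation $k-2$. Let $Z_k$ consist of $Z_{k-1}$, all $z_{v,l}$ with $v\in V_k$, and, if $k$ is not good, the interval $[1,N_k)$. Then~\eqref{eq:invariant} holds for $k$. Note that $Z_k$ depends only on the $U_v$ of generation at most $k$.

Finally, let
\[
B=\{0\}\cup\Bigl\{2^ez:\ e\in\Nzero,\ z\in\bigcup_kZ_k\Bigr\}.
\]
We first check the two properties that do not depend on the random choices.

\begin{lemma}\label{lem:ab}
The set $B$ satisfies \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Property (a) is immediate. If $e\ge1$, then $2^ez=2^{e-1}z+2^{e-1}z$. If $z\ge2$ lies in one of the intervals $[1,N_k)$ included in the construction, then $z=(z-1)+1$. Next, $z_{v,0}=X_u+X_{u'}$. For $l\ge1$ we have $z_{v,l}=z_{v,l-1}+w_{v,l}$, and $w_{v,l}\in B$ because $N_{k-r}$ is a power of $2$. This is the required decomposition if $w_{v,l}>0$. Otherwise $z_{v,l}=z_{v,l-1}$, and we use induction on $l$.
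\end{proof}

The next lemma gives (c), and shows that only finitely many intervals are added.

\begin{lemma}\label{lem:good}
Almost surely, every sufficiently large $k$ is good.
\end{lemma}

\begin{proof}
Let $k$ be large. Choose disjoint sets $T_1,\ldots,T_{s-1}\subseteq V_{k-2}$, each of size $\lfloor M_{k-2}/s\rfloor$, and let
\[
\mathcal T=T_1\times\cdots\times T_{s-1}\times V_{k-p},
\qquad
\Sigma=\{X_{v_1}+\cdots+X_{v_s}:(v_1,\ldots,v_s)\in\mathcal T\}.
\]
Given the earlier generations, the $X_v$ of an active generation $\ell$ are independent, and each is uniform on $N_\ell$ consecutive integers. Thus two tuples that differ in one of the first $s-1$ places have the same sum with probability at most $1/N_{k-2}$. Two tuples that differ only in the last place have the same sum with probability at most $1/N_{k-p}$. So a given tuple shares its sum with another tuple with probability at most
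\[
\rho_k=\frac{M_{k-2}^s}{N_{k-2}}+\frac{M_{k-p}}{N_{k-p}}.
\]
By Markov's inequality, $|\Sigma|\ge|\mathcal T|/2$ with probability at least $1-2\rho_k$. Since $s\alpha<1$, we have $\sum_k\rho_k<\infty$.

Condition on the generations before $k$, and suppose that $|\Sigma|\ge|\mathcal T|/2$. Let $n\in[N_{k-1},N_k)$, and let $v\in V_k$ have parents $u,u'$. By~\eqref{eq:k0} and~\eqref{eq:invariant}, we have $n-\sigma-X_u-X_{u'}\in[0,N_k)$ for every $\sigma\in\Sigma$. Hence the events $n-X_v\in\Sigma$, $v\in V_k$, are independent, and each has probability $|\Sigma|/N_k$. The conditional probability that $k$ is not good is therefore at most
\[
N_k\exp\Bigl(-\frac{M_k|\mathcal T|}{2N_k}\Bigr).
\]
By~\eqref{eq:parameters}, the quotient $M_k|\mathcal T|/N_k$ exceeds a fixed positive power of $N_k$. The Borel--Cantelli lemma completes the proof.
\end{proof}

We turn to (d). Two elementary lemmas control the powers of $2$.

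\begin{lemma}\label{lem:fixed}
Let $n,z_1,\ldots,z_t$ be positive integers. The equation $2^{e_1}z_1+\cdots+2^{e_t}z_t=n$ has at most $(t!)^2$ solutions $(e_1,\ldots,e_t)\in\Nzero^t$.
\end{lemma}

\begin{proof}
The largest term lies between $n/t$ and $n$. There are $t$ choices for its index and at most $1+\log_2t\le t$ choices for its exponent. Remove this term and use induction on $t$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $W\ge1$, $H\ge2$ and $y_1,\ldots,y_W\in[0,H]$. There are $O_W\bigl((\log H)^{W(W+1)}\bigr)$ integers $x\in[0,H]$ that satisfy some relation
\[
\sigma_0x=\sigma_1y_1+\cdots+\sigma_Wy_W
\]
in which $\sigma_0,\ldots,\sigma_W$ are integers of weight at most $W$ and $\sigma_0\ne0$.
\end{lemma}

\begin{proof}
Let $T=W(W+1)$. Expanding the coefficients, we obtain a vanishing sum of at most $T$ terms $\pm2^ey$, where each $y$ is one of the symbols $x,y_1,\ldots,y_W$. Order the terms by exponent. Cut the list into blocks wherever two consecutive exponents $e<e'$ satisfy $e'-e>\log_2(TH)$.

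At such a cut, the sum of the earlier terms has absolute value at most $TH2^e<2^{e'}$, and the sum of the later terms is divisible by $2^{e'}$. Hence both sums vanish. It follows that every block has sum zero.

Since $\sigma_0\ne0$, the total coefficient of the symbol $x$ is nonzero in some block. Divide this block by its smallest power $2^e$. We obtain an equation that determines $x$ and has at most $T$ terms, all with exponents at most $T\log_2(TH)$. There are $O_W((\log H)^T)$ such equations.
\end{proof}

For a set $O$ of active vertices, let $\overline O$ consist of the vertices in $O$ and their parents. Suppose that $1\le|O|\le s$. The \emph{height} of $O$ is the largest generation of a vertex in $O$. An \emph{$O$-sum} is a sum of at most $s$ terms $2^ez_{v,l}$ with $e\in\Nzero$ and $v\in O$, in which every $v\in O$ occurs. We say that $O$ is \emph{tied} to $\mathbf y\in\mathbb Z^W$ if some $O$-sum $P$ satisfies
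\[
\sigma_0P=\sigma_1y_1+\cdots+\sigma_Wy_W
\]
with integers $\sigma_0,\ldots,\sigma_W$ of weight at most $W$ and $\sigma_0\ne0$.

A family $O_1,\ldots,O_g$ of such sets is \emph{separated} if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item $O_i\cap\overline{O_j}=\varnothing$ whenever $i\ne j$.
\item For each $i$ there are vertices $v_0,\ldots,v_{t-1}\in O_i$ and $v_t\notin O_i$, with $t\ge1$, such that the generation of $v_0$ is the height of $O_i$, each vertex after $v_0$ is a parent of the preceding one, and $v_t\notin\overline{O_j}$ for every $j\ne i$.
\end{enumerate}
We call $v_t$ a \emph{pivot} of $O_i$. Being separated does not depend on the random choices, and it passes to subfamilies. The main estimate is that separated sets are unlikely to be tied to the same vector.

\begin{proposition}\label{prop:tied}
Fix $W,g\ge1$. Let $k$ be sufficiently large, and let $\mathbf y\in[0,2N_k]^W$. The probability that there is a separated family of $g$ sets of height $k$, all tied to $\mathbf y$, is at most $N_k^{-g\delta}$.
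\end{proposition}

\begin{proof}
Fix a separated family $O_1,\ldots,O_g$ of sets of height $k$, with pivots $u_1,\ldots,u_g$. The pivots are distinct. Since $t\le s$ in (S2), they have generation at least $k-2s$, and we may assume that $k-2s>k_0$.

Condition on all $U_v$ of generation less than $k-2s$. This fixes $X_v$ and $z_{v,l}$ in those generations. It also fixes $Z_\ell$ for $\ell\le k-r$. Hence, for every active $v$ of generation at most $k$, the numbers $w_{v,l}$ are now fixed functions of $U_v$.

Let $S$ be the set of vertices in $\bigcup_i\overline{O_i}$ of generation at least $k-2s$. Thus $|S|\le3sg$. For $v\in S$ of generation $\ell$, define
\[
(\xi_v,\Omega_v)=
\begin{cases}
\bigl(U_v,\,[0,N_\ell)\bigr)&\text{if }v\in\bigcup_iO_i,\\
\bigl(X_v,\,[1,2N_\ell]\bigr)&\text{otherwise.}
\end{cases}
\]
Then $\xi_v\in\Omega_v$. Given the other variables $U_{v'}$ of generation at most $\ell$, the number $\xi_v$ is an injective function of $U_v$. So it takes any given value with conditional probability at most $1/N_\ell\le2/|\Omega_v|$. Exposing the vertices in order of generation, we see that $\xi=(\xi_v)_{v\in S}$ takes any given value with probability at most $2^{3sg}\prod_{v\in S}|\Omega_v|^{-1}$.

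The recursion~\eqref{eq:chain}, applied only at vertices of $\bigcup_iO_i$, expresses every $z_{v,l}$ with $v\in\bigcup_iO_i$ as a function of $\xi$. At the cost of a factor $2^{3sg}$, we may therefore assume that the $\xi_v$ are independent and uniform on the $\Omega_v$. The bound~\eqref{eq:size} remains valid under this assumption.

Now fix all $\xi_v$ except $\xi_{u_1},\ldots,\xi_{u_g}$. Let $j\ne i$. By (S1) and (S2), a parent of a vertex in $O_i$ neither lies in $O_j$ nor equals $u_j$. Induction on the generation then gives
\[
z_{v,l}=\lambda_v\xi_{u_i}+\mu_{v,l}\qquad(v\in O_i,\ 0\le l\le Q),
\]
with fixed integers $\lambda_v\in[0,2^s]$ and $\mu_{v,l}\in[0,2N_k]$. The path in (S2) shows that $\lambda_{v_0}\ge1$. Since $v_0$ occurs in every $O_i$-sum, the coefficient of $\xi_{u_i}$ in every $O_i$-sum is positive. Its weight is at most $s2^s$.

Consequently, if $O_i$ is tied to $\mathbf y$, then $x=\xi_{u_i}$ satisfies a relation as in Lemma~\ref{lem:sparse}. Here $H=2N_k$, the list consists of the entries of $\mathbf y$ and the $\mu_{v,l}$ with $v\in O_i$, padded with zeros, and $W$ is replaced by a constant depending only on $W,s,Q$. This confines $\xi_{u_i}$ to $(\log N_k)^{O(1)}$ values. Thus all the $O_i$ are tied to $\mathbf y$ with probability at most
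\[
2^{3sg}\Bigl(\frac{(\log N_k)^{O(1)}}{N_{k-2s}}\Bigr)^g=N_k^{-g\theta^{-2s}+o(1)},
\]
uniformly in $\mathbf y$ and in the family.

There are at most $(k+1)M_k=N_k^{\alpha+o(1)}$ vertices of generation at most $k$, and hence at most $N_k^{gs\alpha+o(1)}$ families. By~\eqref{eq:parameters}, the total probability is at most $N_k^{-2g\delta+o(1)}$.
\end{proof}

We next allow the heights to vary.

\begin{corollary}\label{cor:tied}
Almost surely, for every $W\ge1$ there is a number $G(W)$ with the following property. For every $k$ and every $\mathbf y\in[0,2N_k]^W$, a separated family of sets of height at least $k$, all tied to $\mathbf y$, has at most $G(W)$ members.
\end{corollary}

\begin{proof}
It suffices to treat one value of $W$. Choose integers $g$ and $j$ with $g\delta>W$ and $W\theta^{-j}<\delta$. Then both series
\[
\sum_\ell(2N_\ell+1)^WN_\ell^{-g\delta}
\qquad\text{and}\qquad
\sum_{\ell\ge j}(2N_{\ell-j}+1)^WN_\ell^{-\delta}
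\]
converge. By Proposition~\ref{prop:tied} and the Borel--Cantelli lemma, there is almost surely an $\ell_0$ such that, for all $\ell\ge\ell_0$,
\begin{enumerate}[label=(\roman*)]
\item no separated family of $g$ sets of height $\ell$ is tied to a common vector in $[0,2N_\ell]^W$;
\item no member of a separated family has height $\ell$ and is tied to a vector in $[0,2N_{\ell-j}]^W$.
\end{enumerate}

Consider a family as in the statement. Its members are disjoint and nonempty, so at most $\sum_{\ell<\ell_0}M_\ell$ of them have height less than $\ell_0$. By (ii), the others have heights in $[k,k+j)$. By (i), each of these heights occurs fewer than $g$ times. We may take $G(W)=gj+\sum_{\ell<\ell_0}M_\ell$.
\end{proof}

To finish, we use the sunflower lemma of Erd\H{o}s and Rado~\cite{ErdosRado}: for any $t$ and $g$, every sufficiently large family of distinct sets of size at most $t$ contains $g$ sets whose pairwise intersections are all equal.

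\begin{proof}[Proof of Theorem~\ref{thm:generated}]
Fix an outcome for which the conclusions of Lemma~\ref{lem:good} and Corollary~\ref{cor:tied} hold. Lemma~\ref{lem:ab} gives (a) and (b). If $k$ is good and $n\in[N_{k-1},N_k)$, then $n$ is a sum of $s+1$ elements of $B$, one of which is at most $2N_{k-p}\le n^\eps$. This gives (c).

Only finitely many $k$ are not good. So there is an integer $f$ such that every positive $b\in B$ can be written as $2^ez$, where either $z\in[1,f]$ or $z=z_{v,l}$ for some active $v$. Fix one such expression for each $b$, and in the second case call $v$ the \emph{owner} of $b$. The \emph{support} of a representation $n=b_1+\cdots+b_s$ is the set of owners of its terms. By Lemma~\ref{lem:fixed}, the number of representations of $n$ with a given support is bounded in terms of $s,Q,f$.

Suppose that (d) fails. Then there are integers $n$ having arbitrarily many representations with distinct supports $D_1,D_2,\ldots$. Each $\overline{D_i}$ has at most $3s$ elements and arises from at most $2^{3s}$ supports. By the sunflower lemma, we may assume that there is a set $Y$ with
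\[
\overline{D_i}\cap\overline{D_j}=Y\qquad(i\ne j),
\]
and still have arbitrarily many representations.

Let $O_i=D_i\setminus Y$. These sets are pairwise disjoint, and at most $2^{3s}$ of them are empty. Since a vertex is determined by its pair of parents, at most $\binom{3s}2$ of them contain a vertex with both parents in $Y$. Discard the indices of these two kinds, and relabel the remaining sets as $O_1,\ldots,O_g$, with heights $k_1\le\cdots\le k_g$. The number $g$ can be made arbitrarily large.

This family is separated. Condition (S1) holds because $O_i\subseteq\overline{D_i}\setminus Y$ and $\overline{O_j}\subseteq\overline{D_j}$. For (S2), start at a vertex of $O_i$ of generation $k_i$, and repeatedly move to a parent outside $Y$ until the path leaves $O_i$. The last vertex lies in $\overline{D_i}\setminus Y$, so it lies in no $\overline{O_j}$ with $j\ne i$.

Let $J=f+3s(Q+1)$. List the integers in $[1,f]$ and the $z_{v,l}$ with $v\in Y$ active as $\zeta_1,\ldots,\zeta_J$, padding with zeros. The $i$th representation takes the form
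\[
n=P_i+\tau_{i1}\zeta_1+\cdots+\tau_{iJ}\zeta_J,
\]
where $P_i$ is an $O_i$-sum and each $\tau_{i\nu}$ has weight at most $s$. Put $\boldsymbol\tau_i=(1,\tau_{i1},\ldots,\tau_{iJ})$. Then $P_i$ is the scalar product of $\boldsymbol\tau_i$ with the fixed vector $(n,-\zeta_1,\ldots,-\zeta_J)$. Hence every linear relation among the $\boldsymbol\tau_i$ also holds among the $P_i$.

Call $i$ \emph{new} if $\boldsymbol\tau_i$ is not in the rational span of $\boldsymbol\tau_1,\ldots,\boldsymbol\tau_{i-1}$. The index $1$ is new, and at most $J+1$ indices are new. So some new index $i_0$ is immediately followed by a run of at least $g/(J+1)-1$ indices that are not new. Let $I$ be the set of new indices up to $i_0$. The vectors $\boldsymbol\tau_j$, $j\in I$, are linearly independent, and their span contains $\boldsymbol\tau_i$ for every $i$ in the run. For such $i$, Cramer's rule gives
\[
\Delta P_i=\sum_{j\in I}\Delta_{ij}P_j,\qquad\Delta\ne0,
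\]
where $\Delta$ and the $\Delta_{ij}$ are determinants of order $|I|\le J+1$ with entries of weight at most $s$. Their weights are at most
\[
W:=(J+1)!\,s^{J+1}.
\]

By~\eqref{eq:size}, each $P_j$ with $j\in I$ is a sum of at most $s$ terms $2^ez$ with $z\le2N_{k_{i_0}}$. There are at most $s(J+1)\le W$ such terms in total. List their values of $z$, padded with zeros, as a vector $\mathbf y\in[0,2N_{k_{i_0}}]^W$. For every $i$ in the run, $O_i$ is tied to $\mathbf y$ and has height at least $k_{i_0}$. Corollary~\ref{cor:tied} now yields
\[
\frac g{J+1}-1\le G(W).
\]
Neither $J$ nor $W$ depends on $n$ or $g$, so this is false for large $g$. The contradiction proves (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R. Balasubramanian and G. Prakash, On an additive representation function, \emph{J. Number Theory} 104 (2004), 327--334.

\bibitem{Bedert} B. Bedert, On unique sums in Abelian groups, \emph{Combinatorica} 44 (2024), 269--298.

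\bibitem{CaoYuan} J.-L. Cao and Y. Yuan, A second-logarithm lower bound for sets with no unique sums, arXiv:2608.06728.

\bibitem{Cilleruelo} J. Cilleruelo, On Sidon sets and asymptotic bases, \emph{Proc. Lond. Math. Soc.} 111 (2015), 1206--1230.

\bibitem{ErdosFreud} P. Erd\H{o}s and R. Freud, On Sidon-sequences and related problems (in Hungarian), \emph{Mat. Lapok (N.S.)} 1 (1991), 1--44.

\bibitem{ErdosRado} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ErdosRenyi} P. Erd\H{o}s and A. R\'enyi, Additive properties of random sequences of positive integers, \emph{Acta Arith.} 6 (1960), 83--110.

\bibitem{ErdosTetali} P. Erd\H{o}s and P. Tetali, Representations of integers as the sum of $k$ terms, \emph{Random Structures Algorithms} 1 (1990), 245--261.

\bibitem{ErdosTuran} P. Erd\H{o}s and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, \emph{J. London Math. Soc.} 16 (1941), 212--215.

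\bibitem{FKNS} J.-H. Fang, S. Z. Kiss, W. Niu and C. S\'andor, On S\'ark\"ozy--S\'os theorem related to representation functions, arXiv:2607.03336.

\bibitem{KuangWang} P. Kuang and Y. Wang, Solutions to two problems of S\'ark\"ozy and S\'os on additive representation functions, arXiv:2607.16613.

\bibitem{Nathanson} M. B. Nathanson, Infinite sumsets with many representations, arXiv:1407.0682.

\bibitem{NRS} J.-L. Nicolas, I. Z. Ruzsa and A. S\'ark\"ozy, On the parity of additive representation functions, \emph{J. Number Theory} 73 (1998), 292--317.

\bibitem{Pilatte} C. Pilatte, A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order 3, \emph{Compos. Math.} 160 (2024), 1418--1432.

\bibitem{Pliego} J. Pliego, On the Erd\H{o}s--Tur\'an conjecture and the growth of $B_2[g]$ sequences, preprint, 2024.

\bibitem{SarkozySos} A. S\'ark\"ozy and V. T. S\'os, On additive representation functions, in: \emph{The Mathematics of Paul Erd\H{o}s I}, Algorithms Combin. 13, Springer, Berlin, 1997, 129--150.

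\bibitem{Vu} V. H. Vu, On a refinement of Waring's problem, \emph{Duke Math. J.} 105 (2000), 107--134.

\end{thebibliography}

\end{document}
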